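# The liquid-gas transition of one-dimensional attractive bosons in an arbitrary confinement

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $N$ bosons with an attractive contact interaction in one dimension, in canonical equilibrium in an arbitrary non-negative confining potential. We prove that the exact free energy is that of a single Hartree drop exchanging particles with an ideal Bose gas, up to an error bound that involves the potential only through its lowest level. The same estimate gives the density in a single snapshot. On a ring, the first order transition that Herzog, Olshanii and Castin obtained in a simplified model, for a box much larger than the two-body bound state, holds for the true Hamiltonian as soon as the box is much larger than the $N$-body bound state. This condition is weaker by a factor of order $N$, and it cannot be dropped. In a trap $|r|^p$ the transition is of first order for all $p>1$, whereas the linear trap has a tricritical point, which we locate exactly.

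## 1. Introduction and motivations

Ultracold bosons in a tight waveguide form bright solitons when their interaction is made attractive [1]. These are the large $N$ form of McGuire's $N$-body bound state [2], the $N$-mer, whose diameter $\xi$ is $2N$ times smaller than the diameter $\ell$ of the dimer.

Herzog, Olshanii and Castin [3] predicted that this "liquid" also appears at thermal equilibrium, through a first order transition. They established this in a model where bound states of all sizes are ideal classical particles. The model requires a ring of length $L\gg\ell$, hence a non-degenerate gas, and they point out that it is already inaccurate at first order in the degeneracy parameter. Weiss [4] independently found the transition from the free-space spectrum, also for $L\gg\ell$. For a harmonic trap, Dunjko, Herzog, Castin and Olshanii [5] had postulated a model with a single soliton and an ideal Bose gas, and deduced a discontinuous transition from it.

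In the present work we prove this two-fluid picture for the many-body Hamiltonian. Our estimate holds at finite $N$, for any confinement and any degree of degeneracy. It assumes no scaling relation between the parameters and does not use integrability.

The analogous classical field problem is better understood. Gat, Gordon and Fischer [6] solved it in the context of laser mode locking. Tolomeo and Weber [7] proved a transition for the focusing non-linear Schrödinger Gibbs measure on a large ring, and Forlano, Höfer, Oh, Okamoto and Tolomeo [8] recently obtained its threshold and the mass of the soliton. Such measures have been derived from the quantum problem [9], but in a fixed geometry, whereas the transition needs a box that grows relative to the soliton. Hartree theory is known to hold at fixed temperature in a fixed trap [10]. A two-fluid formula has also been proved for repulsive bosons in a three-dimensional harmonic trap [11], where the condensate fraction is that of the ideal gas. Here the interaction sets the fraction.

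Section 2 defines the model and states the main result, which is proved in section 3. Section 4 derives the phase diagrams.

## 2. Construction of the model and main result

**The Hamiltonian –** We set $\hbar=k_B=1$ and $\beta=1/T$, take the particle mass equal to $1/2$, and write the coupling constant as $g=-2c<0$:
$$
H=H_0-W,\qquad H_0=\sum_{i=1}^N h_i,\qquad h=-\partial_r^2+U(r),\qquad W=2c\sum_{i<j}\delta(r_i-r_j).\tag{1}
$$
The particles live on a ring of length $L$, or on the line, in which case $L=\infty$. Hard walls are allowed on the line, wavefunctions being extended by zero. We assume only that $U\ge0$ is locally integrable and that $\operatorname{Tr}e^{-\beta h}<\infty$ for all $\beta>0$. The lowest eigenvalue of $h$ is $\omega_0$.

The scales of [3], with $\mu_0$ the chemical potential of the $N$-mer, are
$$
\xi=\frac1{cN},\qquad \ell=\frac2c,\qquad |\mu_0|=\frac1{4\xi^2}.
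$$
We write $\|\cdot\|$ for the $L^2$ norm. Integrating $|(|u|^2)'|$ shows that any normalised $u$ obeys
$$
\|u\|_\infty^2\le\|u'\|+1/L.\tag{2}
$$
Thus $W$ is infinitesimally form bounded by $H_0$. The bosonic Gibbs state $\Gamma$, its averages $\langle\cdot\rangle$ and its free energy $F$ are well defined, and $\langle H_0\rangle<\infty$.

**The gas –** Let $Z^0_m=e^{-\beta F^0_m}$ be the partition function of $m$ ideal bosons with one-body Hamiltonian $h$, and set
$$
\nu_m=F^0_{m-1}-F^0_m,\qquad \mathcal N(\nu)=\operatorname{Tr}\frac1{e^{\beta(h+\nu)}-1}\quad(\nu>-\omega_0).
$$
Since $Z^0_m>e^{-\beta\omega_0}Z^0_{m-1}$, we have $\nu_m>-\omega_0$. The sequence $Z^0_m$ is a convolution of geometric sequences, hence log-concave (see also [12]), so $\nu_m$ is non-increasing. For every $s>0$,
$$
\nu\ge\nu_m+s\ \Rightarrow\ \mathcal N(\nu)\le m+\frac Ts,\qquad\quad \nu\le\nu_m-s\ \Rightarrow\ \mathcal N(\nu)\ge m-\frac Ts.\tag{3}
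$$
Indeed, $\mathcal N(\nu)$ is the mean of the law $P_j\propto Z^0_je^{-\beta\nu j}$, for which $P_j/P_{j-1}=e^{\beta(\nu_j-\nu)}$. The excess over $m$ in the first case, and the deficit in the second, is therefore dominated by a geometric variable of mean $1/(e^{\beta s}-1)\le T/s$.

**The drop –** For $n$ particles in a real normalised orbital $u$, define
$$
\mathcal E_n[u]=n\langle u,hu\rangle-cn(n-1)\int u^4,\qquad E_{\rm H}(n)=\min_u\mathcal E_n[u].
$$
The minimum exists by (2) and the compactness of the resolvent of $h$. Appendix A shows that, for $n\ge1$,
$$
-\frac{na}L\le E_{\rm H}(n)+\frac{na^2}{12}\le n\omega_0,\qquad a=c(n-1).\tag{4}
$$

**The model –** The two-fluid free energy is
$$
F_*=\min_{0\le n\le N}\left[E_{\rm H}(n)+F^0_{N-n}\right].\tag{5}
$$
To describe a snapshot, we cut space into cells of length $b$. Let $w(r,r')=1/b$ if $r$ and $r'$ are in the same cell, and $w=0$ otherwise. A measurement of all the positions then gives the histogram $\rho_b(r)=\sum_iw(r,r_i)$.

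**Theorem 1 –** *There are absolute constants $C$ and $M_0$ with the following property. Let $d$ be any length with $d\le\min(\xi,\omega_0^{-1/2},L)$, and set*
$$
M=\min\left(N,\frac N{Td^2}\right),\qquad \varepsilon=\left(\frac{\ln M}M\right)^{1/3}.
$$
*If $M\ge M_0$, then*
$$
F_*-C\varepsilon\frac N{d^2}\le F\le F_*.\tag{6}
$$
*Moreover, for cells of length $b\in[\varepsilon d,2\varepsilon d]$,*
$$
\Big\langle\inf_{n,u}\Big\{\big(\mathcal E_n[u]+F^0_{N-n}-F_*\big)+\frac c4\|\rho_b-nu^2\|^2\Big\}\Big\rangle\le C\varepsilon\frac N{d^2}.\tag{7}
$$

Both terms in (7) are non-negative. A typical snapshot is therefore close to the density of one almost optimal drop.

If the confinement is wider than the $N$-mer, one can take $d=\xi$. The error in (6) is then a fraction $O(\varepsilon)$ of the binding energy, which is about $N|\mu_0|/3$. This holds even when $|F^0_N|$ is far larger than that energy.

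## 3. Bounds on the exact free energy

### 3.1 Upper bound

Clearly $F\le F^0_N$. For $n\ge1$, let $u$ minimise $\mathcal E_n$. It is an eigenfunction of $h-V$, where $V=2c(n-1)u^2$, with some eigenvalue $\omega$.

As a trial state, take the ideal canonical gas of $h-V$, conditioned on the occupation $n_u$ of $u$ being at least $n$. Removing $n$ particles from $u$ and using $V\ge0$ shows that its partition function is at least $e^{-\beta n\omega}Z^0_{N-n}$.

Consider a Fock state of this ensemble, and let $\rho'$ be the density in the other modes. The contact pair density is at least $n_u(n_u-1)u^4+4n_uu^2\rho'$. The expectation of $\sum_iV(r_i)-W$ is thus at most
$$
c\,n_u(2n-1-n_u)\int u^4+c\,(2n-2-4n_u)\int u^2\rho'\le cn(n-1)\int u^4 .
$$
The Gibbs variational principle gives
$$
F\le F^0_{N-n}+n\omega+cn(n-1)\int u^4=F^0_{N-n}+E_{\rm H}(n).
$$
Hence $F\le F_*$ for all values of the parameters.

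### 3.2 Lower bound

We measure the positions of a few particles and use them as potential wells for the others. Splitting the particles into two groups goes back to Lévy-Leblond and to Lieb and Yau [13]. Conditioning on a few variables is familiar from de Finetti theorems and correlation rounding [14].

The difficulty here is the entropy. Subadditivity can lose $\ln N$ per measured particle, which is too much when $M\ll\ln N$. We shall lose only $O(\ln(1/\varepsilon))$.

Take $d$ as the unit of length, so that $cN\le1$, $\omega_0\le1$ and $L\ge1$. The letter $C$ denotes absolute constants, and $M_0$ is chosen so that $\varepsilon\le1/4$ is small enough. Set $k=\lceil\varepsilon^{-2}\rceil$ and $N'=N-k$. By the definition of $\varepsilon$,
$$
k\le2\varepsilon N,\qquad \frac1{kb}\le\varepsilon,\qquad Tk\ln\frac1\varepsilon\le\varepsilon N.\tag{8}
$$

**The measured particles as wells –** Let $y=(y_1,\dots,y_k)$ be the positions of the first $k$ particles, and define
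$$
\langle y|\Gamma|y\rangle=P(y)\,\Gamma_y,\qquad \sigma=\frac1k\sum_{i\le k}w(\cdot,y_i).
$$
Here $P$ is a probability density and $\Gamma_y$ is a state of $N'$ bosons.

By permutation symmetry, $\langle\|\sigma\|^2\rangle\le\langle w(r_1,r_2)\rangle+1/(kb)$. Write $\delta=(\delta+w)-w$, and evaluate $\delta+w$ on pairs made of one measured and one unmeasured particle. Note that $w(\cdot,y_i)$ is the average of the Dirac mass $\delta_{y_i'}$ over a point $y_i'$ drawn uniformly in the cell of $y_i$. Since $\langle W\rangle\le cN^2\langle\delta(r_1-r_2)\rangle$, we obtain
$$
\langle W\rangle\le\mathbb E\Big[\operatorname{Tr}\Big(\Gamma_y\sum_{i>k}V(r_i)\Big)-cN^2\|\sigma\|^2\Big]+\varepsilon N,\tag{9}
$$
where $\mathbb E$ averages over $y$ and $y'$, and now
$$
V=\frac\gamma k\sum_{i\le k}(\delta_{y_i}+\delta_{y_i'}),\qquad \gamma=\frac{cN^2}{N'}\le2 .
$$
As a quadratic form, $V$ has rank at most $2k$. Its total weight is at most $4$.

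**The entropy of the measurement –** Let $S(X\|Y)=\operatorname{Tr}X(\ln X-\ln Y)$. This relative entropy does not increase when the same completely positive trace-preserving map is applied to both arguments [15]. For the measurement of $y$, this reads
$$
\beta\big(F+\langle W\rangle\big)=S(\Gamma\|e^{-\beta H_0})\ge\int dy\;S\big(P(y)\Gamma_y\,\|\,R_y\big),\tag{10}
$$
where $R_y=\langle y|e^{-\beta H_0}|y\rangle$ and $e^{-\beta H_0}$ is restricted to symmetric states.

Put $K=e^{-\beta h}$ and $f_r=K^{1/2}(\cdot,r)$. In second quantisation, on the $N'$-particle sector,
$$
R_y=\frac{N'!}{N!}\,e^{-\beta H_0/2}B_y\,e^{-\beta H_0/2},\qquad B_y=a(f_{y_1})\cdots a(f_{y_k})\,a^\dagger(f_{y_k})\cdots a^\dagger(f_{y_1}).
$$

**Domination by an ideal gas –** Choose $\nu=\nu_N+T/N>-1$ and $z=e^{-\beta\nu}$. By (3) and the monotonicity of $\nu_m$,
$$
\mathcal N(\nu)\le2N,\qquad Z^0_{N-n}z^{-n}\le e\,Z^0_N\quad(0\le n\le N).\tag{11}
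$$
The grand canonical density $\varrho(r)=\langle f_r,z(1-zK)^{-1}f_r\rangle$ has integral $\mathcal N(\nu)$. Define
$$
\theta_i=\frac{\varepsilon z}{k\varrho(y_i)},\qquad \Theta=\sum_{i\le k}\theta_i|f_{y_i}\rangle\langle f_{y_i}| .
$$
These weights give
$$
\operatorname{Tr}\big[(1-zK)^{-1}\Theta\big]=\varepsilon,\qquad\text{hence}\qquad \Theta\le\varepsilon(1-zK),\quad \det(1-\Theta)\ge1-\varepsilon.\tag{12}
$$

In the middle of $B_y$, insert the resolution of the identity by coherent states $|\alpha\rangle$ of the finitely many modes spanned by the $f_{y_i}$. This writes $B_y$ as the integral of $|\alpha\rangle\langle\alpha|$ against
$$
\prod_i|\langle f_{y_i},\alpha\rangle|^2\le e^{\langle\alpha,\Theta\alpha\rangle}\prod_i\theta_i^{-1}.
$$
For one mode, $\pi^{-1}\int d^2\alpha\,e^{\theta|\alpha|^2}|\alpha\rangle\langle\alpha|=(1-\theta)^{-1-a^\dagger a}$. Diagonalising $\Theta$ therefore gives
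$$
R_y\le A(y)\,\tilde K^{\otimes N'},\qquad \tilde K=K^{1/2}(1-\Theta)^{-1}K^{1/2},\qquad A(y)=2\,\frac{N'!}{N!}\prod_i\theta_i^{-1}.\tag{13}
$$
By (11) and $N'\ge N/2$, we have $\int A\le2(4k/\varepsilon)^kz^{-k}$.

Write $\tilde K=e^{-\beta\tilde h}$. From (12),
$$
K\le\tilde K\le K(1-\varepsilon+\varepsilon zK)^{-1}.
$$
The logarithm is operator monotone, so $\tilde h-h$ is bounded. Since $1-\varepsilon+\varepsilon zK\ge(zK)^\varepsilon$, we also have
$$
(1-\varepsilon)h-\varepsilon\nu\le\tilde h\le h.\tag{14}
$$

Insert (13) in (10), using again the monotonicity of the logarithm, together with Jensen's inequality $\int P\ln(P/A)\ge-\ln\int A$. Then use (9), and apply the Gibbs variational principle to each $\Gamma_y$. With (8), this gives
$$
F\ge\mathbb E\Big[-T\ln\big(z^{-k}\hat Z\big)+cN^2\|\sigma\|^2\Big]-C\varepsilon N,\tag{15}
$$
where $\hat Z$ is the partition function of $N'$ ideal bosons with one-body Hamiltonian $\hat h=\tilde h-V$.

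**Only the lowest level matters –** Let $\hat\omega$ be the lowest eigenvalue of $\hat h$, and set
$$
\tau=\max(\nu,\varepsilon-\hat\omega),\qquad \Delta_j=\operatorname{Tr}e^{-j\beta\hat h}-\operatorname{Tr}e^{-j\beta h}\ge0.
$$
The cycle expansion of the ideal gas gives $\hat Z=\sum_nZ^0_{N'-n}D_n$. The coefficients $D_n\ge0$ are defined by $\sum_nD_nv^n=\exp\sum_{j\ge1}\Delta_jv^j/j$. Since $z^{-k}\le e^{\beta\tau k}$,
$$
z^{-k}\hat Z\le e^{\Sigma}\max_{0\le n\le N}Z^0_{N-n}e^{\beta\tau n},\qquad \Sigma=\sum_{j\ge1}\frac{\Delta_j}je^{-j\beta\tau}.\tag{16}
$$

We claim that $\Sigma\le Ck\ln(1/\varepsilon)$. Split $\Delta_j=\Delta_j'+\Delta_j''$ into the non-negative increments from $h$ to $\tilde h$ and from $\tilde h$ to $\hat h$. There are three contributions.

(i) Since $\tau\ge\nu$, and $z\tilde K<1$ by (14), the $\Delta_j'$ contribute at most
$$
\ln\frac{\det(1-zK)}{\det(1-z\tilde K)}=\ln\frac{\det(1-\Theta)}{\det[1-(1-zK)^{-1}\Theta]}\le-\ln(1-\varepsilon).
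$$
The last step uses (12).

(ii) Consider $\Delta_j''$ for $s=j\beta>1$. Interlacing of eigenvalues under a perturbation of rank $2k$ gives $\Delta_j''\le2ke^{-s\hat\omega}$. These terms contribute at most
$$
2k\sum_{j\beta>1}\frac{e^{-\varepsilon j\beta}}j\le2k\Big(1+\int_1^\infty e^{-\varepsilon s}\frac{ds}s\Big)\le2k\Big(2+\ln\frac1\varepsilon\Big).
$$

(iii) Consider $\Delta_j''$ for $s=j\beta\le1$. Jensen's inequality in the eigenbasis of $\hat h$ gives $\Delta_j''\le s\operatorname{Tr}(Ve^{-s\hat h})$. By (2), $V\le h/4+20$. With (14) and $\tau\ge\nu>-1$, this yields
$$
Y:=\hat h+\tau+21\ge h/2.
$$
Expanding in the eigenfunctions of $Y$ and using (2) again,
$$
e^{-sY}(r,r)\le(1+sY)^{-1}(r,r)=\sup_{\|u\|=1}\frac{|u(r)|^2}{1+s\langle u,Yu\rangle}\le\sup_{v\ge0}\frac{v+1}{1+sv^2/2}\le\frac2{\sqrt s}.
$$
Hence $\Delta_j''e^{-s\tau}\le C\sqrt s$. These terms contribute at most $C\sum_{j\beta\le1}\sqrt{\beta/j}\le C$, which proves the claim.

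Let $\omega_V$ be the lowest eigenvalue of $h-V/(1-\varepsilon)$. By (14), $-\hat\omega\le-(1-\varepsilon)\omega_V+\varepsilon\nu$, so
$$
\tau\le\varepsilon+\max(\nu,-\omega_V).
$$
If this maximum is $\nu$, (11) bounds the maximum in (16) by $e^{1+\beta\varepsilon N}Z^0_N$. In either case, (15) becomes
$$
F\ge\mathbb E\,\min_n\Big[F^0_{N-n}+n\omega_V+cN^2\|\sigma\|^2\Big]-C\varepsilon N.\tag{17}
$$

**Back to the Hartree energy –** Let $u$ be the normalised ground state of $h-V/(1-\varepsilon)$. Since $\omega_V\le\omega_0\le1$, inequality (2) gives $\|u'\|^2\le1+\frac{16}3(\|u'\|+1)$. Thus $\|u'\|$ and $\|u\|_\infty$ are at most $C$.

The measures $V$ and $2\gamma\sigma$ give the same weight to each cell, so
$$
\Big|\int(V-2\gamma\sigma)u^2\Big|\le2\gamma b\int\sigma\,|(u^2)'|\le C\gamma\varepsilon\|\sigma\|.
$$
Also $\gamma/(1-\varepsilon)\le cN(1+C\varepsilon)$. Set $Q=c\|N\sigma-nu^2\|^2$. Completing the square, we find
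$$
\begin{aligned}
n\omega_V+cN^2\|\sigma\|^2&\ge n\langle u,hu\rangle-cn^2\int u^4+Q-C\varepsilon\big(N+cN^2\|\sigma\|\big)\\
&\ge\mathcal E_n[u]+\tfrac12Q-C\varepsilon N.
\end{aligned}
$$
The second line uses $cN^2\|\sigma\|\le Q+CN$ and $cn\int u^4\le C\le C\varepsilon N$.

Finally, permutation symmetry gives
$$
\big\langle\|N\sigma-\rho_b\|^2\big\rangle=N^2\Big(\frac1k-\frac1N\Big)\Big(\frac1b-\langle w(r_1,r_2)\rangle\Big)\le\varepsilon N^2.
$$
Since $\frac c4\|\rho_b-nu^2\|^2\le\frac12Q+\frac c2\|N\sigma-\rho_b\|^2$, inequality (17) implies
$$
F\ge\Big\langle\inf_{n,u}\Big\{F^0_{N-n}+\mathcal E_n[u]+\frac c4\|\rho_b-nu^2\|^2\Big\}\Big\rangle-C\varepsilon N.
$$
Together with $F\le F_*$, this proves (6) and (7). ∎

## 4. Existence and order of the transition for a large number of particles

### 4.1 An arbitrary wide confinement

Consider any sequence of systems for which, at arbitrary rates,
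$$
N\to\infty,\qquad \frac T{N|\mu_0|}\to0,\qquad \frac{\omega_0}{|\mu_0|}\to0,\qquad \frac\xi L\to0.\tag{18}
$$
Suppose that $\mathcal N(t|\mu_0|)/N\to q(t)\in[0,\infty]$ for almost every $t>0$. By monotonicity, this always holds along a subsequence. For $0\le x\le1$, define
$$
t(x)=\inf\{t>0:\ q(t)<1-x\},\qquad f(x)=\int_0^xt(x')\,dx'-\frac{x^3}3.\tag{19}
$$

**Theorem 2 –** *One has $(F-F^0_N)/(N|\mu_0|)\to\min f$. If $f$ has a unique minimiser $x$, then $\langle W\rangle/(N|\mu_0|)\to2x^3/3$, and*
$$
\inf_X\frac\xi{N^2}\int dr\,\left(\rho_b(r)-\frac{Nx^2/(4\xi)}{\cosh^2[x(r-X)/(2\xi)]}\right)^2\to0\quad\text{in probability}.\tag{20}
$$
*The cells are those of Theorem 1 with $d=\xi$. On a ring, $r-X$ stands for the distance along the ring.*

For $x>0$, a snapshot thus shows a single bright soliton holding a fraction $x$ of the particles. For $x=0$, the largest fraction found in an interval of length $O(\xi)$ tends to zero in probability. We call these two situations *liquid* and *gas*.

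*Proof.* Take $\xi=1$ and set
$$
f_N(n)=\frac1{N|\mu_0|}\sum_{m=N-n+1}^N\nu_m-\frac{n^3}{3N^3}.
$$
By (4) and (6), $(F-F^0_N)/(N|\mu_0|)=\min f_N+o(1)$.

Let $m/N\to1-x'$, and apply (3) with $s$ a small fixed multiple of $|\mu_0|$, so that $T/s=o(N)$. If $q(t)<1-x'$, then $\limsup\nu_m/|\mu_0|\le t$. If $q(t)>1-x'$, then $\liminf\nu_m/|\mu_0|\ge t$. Since also $\nu_m>-\omega_0$, we get $\nu_m/|\mu_0|\to t(x')$ for almost every $x'$.

Now cap $\nu_m/|\mu_0|$ and $t(x')$ at the value $2$. This lowers $f_N$ and $f$ only on a final interval where they remain increasing, so it changes neither their minima nor their minimisers. The capped functions converge uniformly, by dominated convergence. Hence $\min f_N\to\min f$. When $x$ is unique, approximate minimisers of $f_N$ satisfy $n/N\to x$.

Replacing $c$ by $sc$ replaces $x^3/3$ by $s^2x^3/3$ in the limit. The limit of $\langle W\rangle=-c\,\partial_cF$ then follows from the concavity of $F$ in $c$.

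Lastly, combine (7) with identity (A1) of Appendix A, which defines the defect $D$ of an orbital. With probability tending to one, there are $n$ and $u$ for which
$$
f_N(n)-\min f_N,\qquad \frac nND^2,\qquad \frac{\|\rho_b-nu^2\|^2}{N^2}
$$
are all $o(1)$. The first condition gives $n/N\to x$. By (A2), the second makes $(n/N)u^2$ uniformly close to a translate of $(x^2/4)\cosh^{-2}(xr/2)$. Both functions have integral at most one, so they are also close in $L^2$. The third condition then gives (20). ∎

### 4.2 Power-law traps and a tricritical point

Take $U\propto|r/N|^p$ with $p\ge1$, at fixed $Ng$ and $T$. A ring at fixed density is included as $p=\infty$. The classical limit of the one-body partition function defines a temperature $T_0$ through
$$
N^{-1}\operatorname{Tr}e^{-\beta h}\to(T/T_0)^\eta,\qquad \eta=\tfrac12+\tfrac1p.
$$
Expanding $\mathcal N$ in powers of the fugacity and using dominated convergence, we get
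$$
q(t)=(T/T_0)^\eta\,\mathrm{Li}_\eta\big(e^{-\beta|\mu_0|t}\big),\qquad \mathrm{Li}_\eta(v)=\sum_{j\ge1}\frac{v^j}{j^\eta}.\tag{21}
$$
For $p<2$, the ideal gas Bose condenses at $T_B=T_0\,\zeta(\eta)^{-1/\eta}$. For $p\ge2$, we set $T_B=0$.

**Corollary 1 –** *There is a temperature $T_c\in(0,\infty)$ such that the system is a gas for $T>T_c$ and a liquid for $T<T_c$, with a fraction $x(T)>0$ that is continuous on $(0,T_c)$. If $p>1$, then $T_c>T_B$ and $x$ jumps at $T_c$. If $p=1$, the same holds if and only if*
$$
|\mu_0|>\frac{\zeta(3/2)^2}{4\pi}\,T_B.\tag{22}
$$
*Otherwise $T_c=T_B$, and $x$ vanishes continuously there.*

*Proof.* The derivative $f'(x)=t(x)-x^2$ has the sign of $G(x)-1$, where $G(x)=x+q(x^2)$. We first show that $G$ is strictly convex.

By differentiation, it suffices that $\sqrt\alpha\,\mathrm{Li}_{\eta-1}(e^{-\alpha})$ be strictly decreasing. This holds if the mean of $j\ge1$ under the weights $j^{1-\eta}e^{-\alpha j}$ exceeds $1/(2\alpha)$. For $\eta\le3/2$, consecutive weights have ratio
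$$
(1+1/j)^{1-\eta}e^{-\alpha}\ge\Big(1-\frac1{2j}\Big)e^{-\alpha}.
$$
The right-hand side is the ratio obtained when $j-1$ follows a negative binomial law of index $1/2$. The mean is therefore at least $1+1/[2(e^\alpha-1)]>1/(2\alpha)$, as required.

Since $G(1)>1$, the set where $f'<0$ is empty or an interval $(x_-,x_+)$. The only possible minimisers of $f$ are $0$ and $x_+$. The root $x_+$ is simple, so it is continuous in $T$.

The function $t(x)$ increases continuously with $T$, strictly wherever it is positive. It tends to $0$ as $T\to0$, and exceeds $1$ for large $T$. Hence
$$
T_c=\sup\{T:\ \min f<0\}
$$
is finite and positive. Below $T_c$, the unique minimiser is $x_+$. Above $T_c$ it is $0$, because $f(x_+)=0$ would make $\min f$ negative at every lower temperature.

If $T_c>T_B$, then $t(0)>0$ at $T_c$, and $x_+^2=t(x_+)\ge t(0)$ forces a jump. This settles the case $p\ge2$.

For $p<2$, we have $G(0)=(T/T_B)^\eta$, so $T_c\ge T_B$. By convexity, $T_c>T_B$ exactly when $G'(0^+)<0$ at $T_B$. In the opposite case, $G>1$ on $(0,1]$ at $T_B$, so $x_+\to0$ as $T\uparrow T_B$.

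As $\alpha\to0$, $\sqrt\alpha\,\mathrm{Li}_{\eta-1}(e^{-\alpha})$ diverges for $\eta<3/2$ and tends to $\sqrt\pi$ for $\eta=3/2$. Thus $G'(0^+)=-\infty$ for $p>1$. For $p=1$ and $T=T_B$,
$$
G'(0^+)=1-\frac{\sqrt{4\pi|\mu_0|/T_B}}{\zeta(3/2)},
$$
which gives (22). ∎

**The transition temperature –** At a first order transition, $f'(x)=f(x)=0$. Set $\alpha_1=\beta|\mu_0|x^2$, and define $\alpha_0$ by $\mathrm{Li}_\eta(e^{-\alpha_0})=(T_0/T)^\eta$. After an integration by parts in (19), the two conditions read
$$
1-x=\frac{\mathrm{Li}_\eta(e^{-\alpha_1})}{\mathrm{Li}_\eta(e^{-\alpha_0})},\qquad
\alpha_1\Big(1-\frac{2x}3\Big)-\alpha_0=\frac{\mathrm{Li}_{\eta+1}(e^{-\alpha_0})-\mathrm{Li}_{\eta+1}(e^{-\alpha_1})}{\mathrm{Li}_\eta(e^{-\alpha_0})}.\tag{23}
$$
For $p=2$, $f$ is the Landau function of the model postulated in [5]. The equilibrium phase diagram of that model is thereby established for the Hamiltonian (1).

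For the ring, $(T_0/T)^{1/2}=\rho\lambda$, with $\rho=N/L$ and $\lambda=\sqrt{4\pi\beta}$. As a check, dropping the terms in $e^{-\alpha_1}$ and expanding in $\rho\lambda$ gives $\beta|\mu_0|/3\simeq\ln[e/(\rho\lambda)]+2^{-3/2}\rho\lambda$. This is the corrected equation proposed in [3].

### 4.3 The optimal condition on the size of the ring

Now take $U=0$, and let $g$, $L$ and $T$ depend on $N$ arbitrarily.

**Corollary 2 –** *Let $N\to\infty$ and $L/\xi\to\infty$, however slowly. Pass to a subsequence on which $L/\ell$ converges in $[0,\infty]$, and define $T_c$ and $x$ by the following table.*

| limit of $L/\ell$ | $T_c$ | liquid fraction $x$ below $T_c$ |
|---|---|---|
| $0$ | $\lvert g\rvert N^2/(9L)$ | $\frac12\big[1+\sqrt{1-8T/(9T_c)}\,\big]$ |
| finite and positive | Corollary 1, with $p=\infty$ and $\lvert\mu_0\rvert/T_0=(L/\ell)^2/(4\pi)$ | $x_+$ |
| $\infty$ | $\lvert\mu_0\rvert/[3\ln(L/\ell)]$ | $1$ |

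*If $T/T_c$ has a limit in $[0,1)$, the system is a liquid with fraction $x$. If the limit is in $(1,\infty]$, it is a gas. In all three cases, $x$ jumps at $T_c$.*

*Proof.* The momentum sum defining $\mathcal N(\nu)$ differs from the corresponding integral by at most its largest term, which is less than $T/\nu$. Under (18), therefore,
$$
\frac{\mathcal N(t|\mu_0|)}N=\frac{L/\ell}{\sqrt{4\pi\beta|\mu_0|}}\,\mathrm{Li}_{1/2}\big(e^{-\beta|\mu_0|t}\big)+o(1).
$$
In each row, (18) holds whenever $T/T_c$ is bounded. Suppose first that this ratio has a finite positive limit. The middle row is then (21).

In the first row, let $2TL/(|g|N^2)\to\theta$. Then $\beta|\mu_0|\sim(L/\ell)/(2\theta)\to0$ and $q(t)=\theta/\sqrt t$, so
$$
f(x)=\frac{\theta^2x}{1-x}-\frac{x^3}3 .
$$
This takes negative values if and only if $\theta^2<\max_xx^2(1-x)/3=4/81$, that is $\theta<2/9$. The minimiser is then the larger root of $x(1-x)=\theta$.

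In the last row, let $T\ln(L/\ell)/|\mu_0|\to t_0$. Then $q=\infty$ below $t_0$ and $q=0$ above it. Thus $f(x)=t_0x-x^3/3$, whose minimiser passes from $1$ to $0$ at $t_0=1/3$.

The limits $T/T_c\to0$ and $T/T_c\to\infty$ follow from the monotonicity of $\mathcal N$ in $T$, as long as (18) holds. They give $x=1$ and $x=0$ respectively. Appendix B treats the remaining case, where $T/(N|\mu_0|)$ stays away from zero. ∎

The first row covers the whole range $\xi\ll L\ll\ell$, in which the dimer does not even fit in the box. There the liquid fraction jumps from $0$ to $2/3$. The function $f$ is the one known from the classical field problem [6, 8]. What is new is its validity for the quantum gas throughout this range.

**Why $L\gg\xi$ is needed –** Suppose that $L/\xi$ stays fixed as $N\to\infty$. Along subsequences, there are two cases.

If $T/(N|\mu_0|)\to0$, then $\mathcal N(t|\mu_0|)\le T\operatorname{Tr}(h+t|\mu_0|)^{-1}=o(N)$. By (3), $0<\nu_m=o(|\mu_0|)$ whenever $m/N$ is bounded away from zero. On the ring, $E_{\rm H}(n)/n$ is a non-positive, non-increasing, continuous function of $c(n-1)$. Theorem 1 thus gives
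$$
F-F^0_N=E_{\rm H}(N)+o(N|\mu_0|).
$$
The leading term does not depend on temperature. Only the known ground state transition [16] remains.

If $T/(N|\mu_0|)$ is bounded away from zero, Appendix B shows that $\Gamma$ is continuous in the coupling, in trace norm and uniformly in $N$. No bounded observable can then develop a jump as the attraction is switched on.

In neither case is there a liquid-gas transition of the kind found in Corollary 2.

## 5. Conclusion

We have shown that the one-dimensional attractive Bose gas at equilibrium consists of at most one macroscopic Hartree drop and an ideal Bose gas, in the quantitative sense of (6) and (7). No regularity of the potential is needed, so the result also applies to multiple wells and disordered traps.

In a wide confinement, the phase diagram follows from the equation of state of the ideal gas alone, through (19). On a ring, the transition of [3] requires only $L\gg\xi$. In the linear trap, it turns into a continuous transition at the Bose condensation temperature when the attraction is weak.

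We have not optimised the constants in Theorem 1, and they are too large to be useful at $N\approx100$. We do not claim that the exponent $1/3$ is sharp. Our estimates do not give the weights of the two phases exactly at $T_c$, nor the time needed to nucleate the drop.

## Appendix A. Energy and shape of the Hartree drop

Let $u$ be real and normalised, and let $a\ge0$. Cut the ring at a minimum $u_{\min}^2\le1/L$ of $u^2$. On the line, set $u_{\min}=0$. Define
$$
\Phi(r)=\int^ru^2-\frac12,\qquad D=\|u'+a\Phi u\|,
$$
with the integral starting at the left end. Since $\int\Phi^2u^2=1/12$, an integration by parts gives
$$
\|u'\|^2-a\int u^4=D^2-\frac{a^2}{12}-a\,u_{\min}^2.\tag{A1}
$$
This is a form of the sharp one-dimensional Gagliardo–Nirenberg inequality [17], and it proves the lower bound in (4). On the line, $D=0$ for $u_a^2(r)=(a/4)\cosh^{-2}(ar/2)$.

**The upper bound in (4) –** The case $a=0$ is trivial. Otherwise, take $v=u_a$ on the line, and $v^2=\sum_ju_a^2(\cdot+jL)$ on the ring. Periodisation lowers $\|v'\|$ and raises $\int v^4$, so $\|v'\|^2-a\int v^4\le-a^2/12$.

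Let $\chi$ be the normalised ground state of $h$, and set $v_s=v(\cdot-s)$ and $m(s)=\|\chi v_s\|^2$. Use the trial orbital $\phi=\chi v_s/\sqrt{m(s)}$. We have
$$
\langle\chi v_s,h\chi v_s\rangle=\omega_0m(s)+\int\chi^2v_s'^2,\qquad \int\phi^4\ge2\int v_s^2\phi^2-\int v^4 .
$$
Therefore
$$
m(s)\frac{E_{\rm H}(n)}n\le m(s)\Big(\omega_0+a\int v^4\Big)+\int\chi^2\big(v_s'^2-2av_s^4\big).
$$
Integrating over $s$, with $\int m=1$, gives $E_{\rm H}(n)/n\le\omega_0-a^2/12$.

**The shape –** Return to a general $u$, and let $X$ be a zero of $\Phi$. We claim that
$$
\|u^2-u_a^2(\cdot-X)\|_\infty\le7R,\qquad R=2D+1/L.\tag{A2}
$$
The function $J=\Phi'-a(1/4-\Phi^2)$ starts from $u_{\min}^2$ and has derivative $2u(u'+a\Phi u)$. Hence $|J|\le R$, which settles the case $a=0$.

For $a>0$, put $\Phi_a=\frac12\tanh[a(r-X)/2]$ and $\Psi=\Phi-\Phi_a$. Then
$$
\Psi(X)=0,\qquad \Psi'=J-a(\Phi+\Phi_a)\Psi.
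$$
Since $(r-X)\Phi(r)\ge0$, variation of constants gives
$$
|\Psi(r)|\le R\int_0^{|r-X|}\frac{\cosh(as/2)}{\cosh(a|r-X|/2)}\,ds\le\frac{2R}a .
$$
Thus $|\Psi'|\le3R$, which implies (A2) on the line.

On the ring, this bound shows that $u_a^2(r-X)\le4R$ at both ends of the cut. Replacing $r-X$ by the distance along the ring therefore changes the profile by at most $4R$.

## Appendix B. Very high temperatures

Let $N\ge M_0$, let $d$ be as in Theorem 1, and set $B=N/(Td^2)$. Apply Theorem 1 at coupling $2c$, with the length $d'\le d/2$ defined by $N/(Td'^2)=\max(M_0,4B)$. With (4) and $\nu_m>-\omega_0$, this gives
$$
\beta[F^0_N-F(2c)]\le C(1+B).
$$
The variational principle gives $\langle W\rangle\le F(c)-F(2c)\le F^0_N-F(2c)$. For $0\le c'\le c$, we have $F(c)\le F(c')$, so the Gibbs states satisfy
$$
S(\Gamma_c\|\Gamma_{c'})=\beta\Big[F(c)-F(c')+\Big(1-\frac{c'}c\Big)\langle W\rangle\Big]\le C(1+B)\Big(1-\frac{c'}c\Big).\tag{B1}
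$$
When $B$ is bounded, Pinsker's inequality $\|\Gamma_c-\Gamma_{c'}\|_1^2\le2S(\Gamma_c\|\Gamma_{c'})$ yields the continuity used in section 4.3.

Now take $c'=0$, on a ring with $L/\xi\to\infty$, $d=\xi$ and $B$ bounded. In every momentum Fock state, the pair density is at most $2(N/L)^2$. In the ideal gas, the mean fraction of pairs at distance $O(\xi)$ is therefore $O(\xi/L)$. So the probability $P_0$ that some interval of length $O(\xi)$ holds a given positive fraction of the particles tends to zero.

By monotonicity of the relative entropy, the same event has probability at most $[S(\Gamma_c\|\Gamma_0)+\ln2]/\ln(1/P_0)$ in the interacting system. This tends to zero by (B1), which completes the proof of Corollary 2.

## References

[1] L. Khaykovich et al., Science 296, 1290 (2002); K. E. Strecker et al., Nature 417, 150 (2002).

[2] J. B. McGuire, J. Math. Phys. 5, 622 (1964).

[3] C. Herzog, M. Olshanii, Y. Castin, C. R. Physique 15, 285 (2014), arXiv:1311.3857.

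[4] C. Weiss, arXiv:1610.09070.

[5] V. Dunjko, C. P. Herzog, Y. Castin, M. Olshanii, arXiv:cond-mat/0306514.

[6] O. Gat, A. Gordon, B. Fischer, New J. Phys. 7, 151 (2005).

[7] L. Tolomeo, H. Weber, arXiv:2306.07697.

[8] J. Forlano, T. Oh, M. Okamoto, L. Tolomeo, arXiv:2612.23113; J. Forlano, F. Höfer, L. Tolomeo, arXiv:2612.22922.

[9] A. Rout, V. Sohinger, arXiv:2206.03392; V. D. Dinh, N. Rougerie, arXiv:2412.13597.

[10] M. Lewin, P. T. Nam, N. Rougerie, arXiv:1303.0981.

[11] A. Deuchert, R. Seiringer, J. Yngvason, arXiv:1803.05180.

[12] A. Sütő, J. Phys. A 37, 615 (2004).

[13] J.-M. Lévy-Leblond, J. Math. Phys. 10, 806 (1969); E. H. Lieb, H.-T. Yau, Commun. Math. Phys. 112, 147 (1987).

[14] F. G. S. L. Brandão, A. W. Harrow, Commun. Math. Phys. 353, 469 (2017); V. Jain, F. Koehler, A. Risteski, Proc. 51st ACM Symposium on Theory of Computing (2019).

[15] G. Lindblad, Commun. Math. Phys. 40, 147 (1975); A. Uhlmann, Commun. Math. Phys. 54, 21 (1977).

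[16] R. Kanamoto, H. Saito, M. Ueda, Phys. Rev. A 67, 013608 (2003).

[17] B. Sz.-Nagy, Acta Sci. Math. (Szeged) 10, 64 (1941).
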